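\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title[Maps from the sphere of $\ell_\infty^k$ and cotype]{Cotype and the uniform continuity of maps of nonzero degree on the sphere of $\ell_\infty^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

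\begin{abstract}
We study maps of nonzero degree, in particular homeomorphisms, from the unit sphere of $\ell_\infty^k$ to the unit sphere of an arbitrary $k$-dimensional normed space. We prove that a sequence of such maps can be equi-uniformly continuous only if the targets contain $2$-isomorphic copies of $\ell_\infty^m$ with $m$ a fixed power of $k$. This characterizes finite cotype and extends recent theorems for Hilbertian and $L_1$ targets. For targets of uniformly finite cotype, the maps must oscillate by nearly $1/2$ at scale $\log\log k/\log k$, and we show that this scale is optimal for maps of nonzero degree. For such targets we also obtain the optimal order $\log k$ of the Lipschitz constant. For Euclidean targets we compute the best asymptotic modulus of continuity exactly.
\end{abstract}

\maketitle

\section{Introduction}

Kasparov and Yu \cite{KY} proved the Novikov conjecture for countable groups which coarsely embed into a Banach space with \emph{Property (H)}. Roughly speaking, $X$ has this property if its unit sphere $S_X$ admits a uniformly continuous map into $S_{\ell_2}$ which has degree one along an increasing sequence of finite dimensional subspaces with dense union. They asked whether $c_0$ has Property (H). Johnson asked a finite dimensional version of this question: are there homeomorphisms $S_{\ell_\infty^k}\to S_{\ell_2^k}$ with bounded Lipschitz constants?

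For a map $F$ between subsets of normed spaces, write
\[\omega_F(t)=\sup\{\|F(x)-F(y)\|\mid \|x-y\|\le t\}.\]
A sequence $(F_k)_k$ is \emph{equi-uniformly continuous} if $\sup_k\omega_{F_k}(t)\to0$ as $t\to0$. Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht \cite[Theorems 1.3 and 1.4]{B1} showed that a homeomorphism $F\colon S_{\ell_\infty^k}\to S_{\ell_1^k}$ satisfies $\omega_F(\frac1d)\ge\frac12$ for $k\ge 19^{2d-1}+1$, provided that it does not increase support sizes or is step preserving.

Both questions have since been answered negatively. Cheng, Cheng and Wang \cite{CCW} ruled out equi-uniformly continuous maps $S_{\ell_\infty^k}\to S_{\ell_2^k}$ of nonzero degree, and proved that the least Lipschitz constant of such a map is $(\frac12+o(1))\log k$. Independently, the authors of \cite{B1} ruled out such maps into spheres of subspaces of $L_1$, for all domains which coarsely contain expanders \cite{B2}. By \cite{OS}, these results also cover targets with an unconditional basis and finite cotype. Thus no special hypothesis on the maps is needed any longer, but a strong one on the target remains.

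Let $(r_j)_j$ be independent random signs. For $2\le q<\infty$, the \emph{cotype $q$ constant} $C_q(Y)$ is the least $C$ such that
\[\Big(\sum_j\|y_j\|^q\Big)^{1/q}\le C\,\E\Big\|\sum_j r_jy_j\Big\|\]
for all finite families in $Y$. A Banach space has \emph{finite cotype} if $C_q<\infty$ for some $q$. By \cite{MP}, a space without finite cotype contains $2$-isomorphic copies of every $\ell_\infty^k$, so it does admit the maps in question. This leaves the following.

\begin{problem}\label{Problem}
Can there be equi-uniformly continuous maps $S_{\ell_\infty^k}\to S_{X_k}$ of nonzero degree, where the $X_k$ are $k$-dimensional subspaces of a space of finite cotype?
\end{problem}

The proofs in \cite{CCW,B2} rest on Poincar\'e inequalities which do not depend on the dimension of the target. Lafforgue \cite{La} established inequalities of that kind for spaces of nontrivial type. They fail under finite cotype, because there is a space of finite cotype into which every separable metric space embeds coarsely and uniformly \cite{Univ}. Nevertheless, the answer to Problem \ref{Problem} is negative. Our main theorem applies to every normed space. Throughout, spaces are real, $k\ge2$, and maps of nonzero degree are continuous.

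\begin{theorem}\label{Thm.Main}
There is an absolute constant $A$ with the following property. Let $d,m\in\N$ with $m\ge2$, let $0<\eps<\frac12$, and let $k\ge (d/\eps)^{Ad\log m}$. If $Y$ is a $k$-dimensional normed space with no subspace $2$-isomorphic to $\ell_\infty^m$, then every $F\colon S_{\ell_\infty^k}\to S_Y$ of nonzero degree satisfies
\[\omega_F\Big(\frac1d\Big)>\frac12-\eps.\]
\end{theorem}

\begin{cor}\label{Cor.Main}
Let $k$ range over an infinite set, let $\dim Y_k=k$, and let $F_k\colon S_{\ell_\infty^k}\to S_{Y_k}$ have nonzero degree.
\begin{enumerate}
\item If $(F_k)_k$ is equi-uniformly continuous, there is $\delta>0$ such that each $Y_k$ contains a $2$-isomorphic copy of $\ell_\infty^{\lfloor k^\delta\rfloor}$.
\item If $\sup_kC_q(Y_k)<\infty$ for some $q$, there is $s>0$ such that
\[\liminf_{k}\ \omega_{F_k}\Big(s\,\frac{\log\log k}{\log k}\Big)\ge\frac12.\]
\end{enumerate}
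In particular, a Banach space $X$ fails to have finite cotype if and only if there are $k$-dimensional subspaces $X_k\subseteq X$ and equi-uniformly continuous homeomorphisms $S_{\ell_\infty^k}\to S_{X_k}$.
\end{cor}

For fixed $m$ and $\eps$, the threshold in Theorem \ref{Thm.Main} is $d^{O(d)}$, whereas for $\ell_1$ and $\ell_2$ it is exponential in $d$. Our second theorem shows that this difference is real. The threshold $d^{O(d)}$ and the scale $\log\log k/\log k$ are optimal.

\begin{theorem}\label{Thm.Sharp}
For each $q>2$ there are $C,\alpha>0$ and, for all large $k$, a $k$-dimensional space $Y_k$ with $C_q(Y_k)\le C$ and a map $F_k\colon S_{\ell_\infty^k}\to S_{Y_k}$ of degree $\pm1$, such that
\[\limsup_{k}\ \omega_{F_k}\Big(s\,\frac{\log\log k}{\log k}\Big)\le Cs^\alpha\quad\text{for all }s>0.\]
\end{theorem}

The factor $\log\log k$ does not appear for Lipschitz maps. The order of growth found in \cite{CCW} persists for all targets of finite cotype.

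\begin{theorem}\label{Thm.Lip}
If $\dim Y=k$, $2\le q<\infty$ and $F\colon S_{\ell_\infty^k}\to S_Y$ has nonzero degree, then
\[\Lip(F)\ge\frac{\log k}{288\,q\,C_q(Y)}.\]
Up to an absolute constant, this is attained by a homeomorphism when $Y=\ell_q^k$ and $q\le\log k$.
\end{theorem}

Finally, we return to the classical targets. Letting $s\to0$ in part (1) below recovers the lower bound $\frac12\log k$ of \cite{CCW}. Part (2) is the estimate of \cite{B1} with no extra hypothesis on the map and with growth rate $15^d$ in place of $361^d$.

\begin{theorem}\label{Thm.Classical}
\leavevmode
\begin{enumerate}
\item For each $s>0$,
\[\lim_{k\to\infty}\ \inf_F\ \omega_F\Big(\frac{s}{\log k}\Big)=\sqrt{2-2\sech(s/2)},\]
whether $F\colon S_{\ell_\infty^k}\to S_{\ell_2^k}$ ranges over homeomorphisms or over maps of nonzero degree.
\item If $k\ge11\cdot15^d$, $Y$ is a $k$-dimensional subspace of $L_1$ and $F\colon S_{\ell_\infty^k}\to S_Y$ has nonzero degree, then $\omega_F(\frac1d)\ge\frac12$.
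\end{enumerate}
\end{theorem}

As in \cite{CCW,B2}, the degree is used only to find a translate at which an average of $F$ vanishes. The main new ingredient is Lemma \ref{Lemma.Key}. We sample a point of the cube as the coordinatewise maximum of many independent vectors. After changing just one of these vectors in each, two independent samples become close in $\ell_\infty^k$. So each vector has a large influence on $F$, and these influences span a large cube in $Y$. The dimension of $Y$ enters through John's theorem, which allows us to replace $F$ by a polynomial of degree $O(d)$.

We do not know whether the maps in Theorem \ref{Thm.Sharp} can be chosen to be homeomorphisms, or whether the constant $\frac12$ in Theorem \ref{Thm.Main} is optimal. We do not claim that the base $15$ is optimal.

\section{Centering and correlation}

Write $B=[-1,1]^k$, and let $\tau\colon\R^k\to B$ truncate each coordinate to $[-1,1]$. We use the inequality
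\begin{equation}\label{Eq.Radial}
\Big\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\Big\|\le\frac{2\|x-y\|}{\max\{\|x\|,\|y\|\}}
\end{equation}
and the Mazur maps $M_{p,q}(x)=(\sign(x_i)|x_i|^{p/q})_i$. For $p\ge q\ge1$, the mean value theorem and H\"older's inequality show that $M_{p,q}\colon S_{\ell_p}\to S_{\ell_q}$ is $2p/q$-Lipschitz. Also, $\|M_{1,2}(x)-M_{1,2}(y)\|_2^2\le2\|x-y\|_1$.

The first lemma is a variant of the centering and truncation argument of \cite{CCW}; see also \cite{B2}.

\begin{lemma}\label{Lemma.Center}
Let $F\colon S_{\ell_\infty^k}\to S_Y$ have nonzero degree and let $V$ be a random vector in $B$. There are a continuous map $\phi\colon B\to B_Y$ and $v\in\{-1,1\}^k$ such that $\E\phi(V)=0$ and, with $O=\{x\in B\mid x_i=v_i\text{ for some }i\}$,
\[\|\phi(x)\|=1\quad\text{and}\quad\|\phi(x)-\phi(y)\|\le\omega_F(\|x-y\|_\infty)\quad\text{for all }x,y\in O.\]
Moreover, $\Lip(\phi)\le3\Lip(F)$.
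\end{lemma}

\begin{proof}
Extend $F$ to $B$ by positive homogeneity and let $f=F\circ\tau$. For $z\in3B$, put $s(z)=\min\{1,3-\|z\|_\infty\}$ and consider the continuous map $z\mapsto\E f(z+s(z)V)$. On the boundary of $3B$ it equals $F\circ\tau$. This has nonzero degree, since $x\mapsto\tau(3x)$ is homotopic to the identity of $S_{\ell_\infty^k}$. So the map vanishes at some $z\in3B$.

Let $\phi(x)=f(z+s(z)x)$ and choose $v$ with $v_iz_i\ge0$ for all $i$. If $x\in O$, then $\|z+s(z)x\|_\infty\ge1$. Indeed, either $s(z)=1$ and we use a coordinate with $x_i=v_i$, or $\|z\|_\infty>2$. Hence $\tau(z+s(z)x)\in S_{\ell_\infty^k}$, and the displayed properties follow. Finally, \eqref{Eq.Radial} gives $\Lip(f)\le1+2\Lip(F)$, and $\Lip(F)\ge1$ because $F$ is onto.
\end{proof}

If a random vector $W$ in $B$ has independent coordinates, each of which takes each of the values $\pm1$ with probability at least $\pi$, then
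\begin{equation}\label{Eq.Outer}
\PP(W\notin O)\le e^{-\pi k}.
\end{equation}

The second lemma is the tensorization of maximal correlation \cite{Wi}, in the form we need.

\begin{lemma}\label{Lemma.Corr}
Let $\xi,\zeta$ be integer valued random variables and $\rho\le1$. Suppose that
\begin{equation}\label{Eq.Corr}
\big\|\E[u(\zeta)\mid\xi]\big\|_2\le\rho\|u(\zeta)\|_2
\end{equation}
for all square integrable scalar $u$ with $u(0)=0$. If $(\xi,\zeta)$ is replaced by a vector of $k$ independent copies of it, then \eqref{Eq.Corr} holds for all Hilbert space valued $u$ with $\E u(\zeta)=0$.
\end{lemma}

\begin{proof}
The operator $Tu=\E[u(\zeta)\mid\xi]$ fixes constants and preserves means. If $u$ has mean zero, applying \eqref{Eq.Corr} to $u-u(0)$ gives
\[\|Tu\|_2^2+u(0)^2\le\rho^2(\|u\|_2^2+u(0)^2),\]
so $\|Tu\|_2\le\rho\|u\|_2$. Thus $T$ is the orthogonal sum of the identity on constants and an operator of norm at most $\rho$. Its tensor powers have the same form. The vector valued case follows coordinatewise.
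\end{proof}

\section{The key lemma}

The following lemma turns a small value of $\omega_F$ into linear information about the target.

\begin{lemma}\label{Lemma.Key}
Let $d\in\N$, $0<\eps<\frac12$ and $K=10^4d^2/\eps$. Suppose that $n=\lfloor k^{1/(6d)}\rfloor\ge K^{10}$. Let $\dim Y=k$ and let $F\colon S_{\ell_\infty^k}\to S_Y$ have nonzero degree, with $\omega_F(\frac1d)\le\frac12-\eps$. Then there are $y_0,\dots,y_n\in Y$ such that
\[\frac1{n+1}\sum_{l=0}^n\|y_l\|=1\quad\text{and}\quad\E\Big\|\sum_{l=0}^nr_ly_l\Big\|\le K.\]
\end{lemma}

\begin{proof}
Write $\omega=\omega_F(\frac1d)$.

\smallskip\noindent\emph{Step 1: the random points.}
Let $\xi$ take values in $\{0,1,2,\dots\}$, with $\PP(\xi\le j)=\exp(-n^{-j-1})$. The probabilities $\pi_j=\PP(\xi=j)$ satisfy $\frac12n^{-j}\le\pi_j\le n^{-j}$. If $M$ is the maximum of $n$ independent copies of $\xi$, then $\PP(M\le j+1)=\PP(\xi\le j)$ for $j\ge0$. Thus
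\begin{equation}\label{Eq.MaxStable}
(M-1)_+\text{ has the same law as }\xi.
\end{equation}
Using an independent coin, let $\zeta=\xi$ with probability $n^{-1/2}$ and $\zeta=(\xi-1)_+$ otherwise. We have $\pi_{j+1}\le2\pi_j/n$ and $\PP(\zeta=j)\ge n^{-1/2}\pi_j$. So, if $u(0)=0$,
\begin{align*}
\big\|\E[u(\zeta)\mid\xi]\big\|_2&\le n^{-1/2}\|u(\xi)\|_2+\|u((\xi-1)_+)\|_2\\
&\le3n^{-1/2}\|u(\xi)\|_2\le3n^{-1/4}\|u(\zeta)\|_2.
\end{align*}
Since $n\ge3^{20}$, Lemma \ref{Lemma.Corr} applies with $\rho=n^{-1/5}$.

Let $(\xi_i^l,\zeta_i^l)$, for $0\le l\le n$ and $1\le i\le k$, be independent copies of $(\xi,\zeta)$. Denote the two arrays by $\bm\xi$ and $\bm\zeta$, and their rows by $\xi^l$ and $\zeta^l$. To an array $\bm a$ of nonnegative integers, associate the point $V(\bm a)\in B$ given by
\[V(\bm a)_i=-1+\frac1{2d}\min\Big\{4d,\max_{0\le l\le n}a_i^l\Big\}.\]
Apply Lemma \ref{Lemma.Center} to $V(\bm\zeta)$, and set
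\[G=\phi\circ V\quad\text{and}\quad H(\bm\xi)=\E[G(\bm\zeta)\mid\bm\xi].\]
Then $\E H=0$ and $\|H\|\le1$.

Each coordinate of $V(\bm\xi)$ or $V(\bm\zeta)$ equals $-1$ with probability at least $e^{-2}$, and equals $1$ with probability at least $\pi_{4d+1}\ge\frac12n^{-4d-1}$. As $k\ge n^{4d+2}$, \eqref{Eq.Outer} shows that each of these two vectors lies outside $O$ with probability at most $e^{-n/2}\le1/n$. They are within $1/(2d)$ of each other, so
\[\E\|G(\bm\xi)-H(\bm\xi)\|\le\E\|G(\bm\xi)-G(\bm\zeta)\|\le\omega+\frac4n.\]
Consequently,
\begin{equation}\label{Eq.HLarge}
\E\|H\|\ge1-\omega-\frac5n.
\end{equation}

\smallskip\noindent\emph{Step 2: each row has a large influence.}
Let $\E_l$ denote integration in the row $\xi^l$. Put $\Delta_l=\mathrm{Id}-\E_l$ and $\delta=\E\|\Delta_0H\|$.

We couple two copies of $\bm\xi$. Take independent rows $\xi^1,\dots,\xi^n,\tilde\xi^1,\dots,\tilde\xi^n$. With all operations taken coordinatewise, set
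\[M=\max_{l\ge1}\xi^l,\quad\tilde M=\max_{l\ge1}\tilde\xi^l,\quad\xi^0=(\tilde M-1)_+,\quad\tilde\xi^0=(M-1)_+.\]
By \eqref{Eq.MaxStable}, both resulting arrays $\bm\xi$ and $\tilde{\bm\xi}$ have the correct law. Obtain $\bm\zeta$ and $\tilde{\bm\zeta}$ from them with fresh coins. Both $\max_l\zeta^l$ and $\max_l\tilde\zeta^l$ lie between $\max\{M,\tilde M\}-2$ and $\max\{M,\tilde M\}$. Hence $\|V(\bm\zeta)-V(\tilde{\bm\zeta})\|_\infty\le1/d$, and
\[\E\|H(\bm\xi)-H(\tilde{\bm\xi})\|\le\E\|G(\bm\zeta)-G(\tilde{\bm\zeta})\|\le\omega+\frac4n.\]
On the other hand, $(\E_0H)(\bm\xi)$ and $(\E_0H)(\tilde{\bm\xi})$ are independent and have mean zero. By Jensen's inequality,
\[\E\|H\|-\delta\le\E\|\E_0H\|\le\E\|(\E_0H)(\bm\xi)-(\E_0H)(\tilde{\bm\xi})\|\le\omega+\frac4n+2\delta.\]
Together with \eqref{Eq.HLarge}, this yields
\begin{equation}\label{Eq.Influence}
3\delta\ge1-2\omega-\frac9n\ge2\eps-\frac9n.
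\end{equation}

\smallskip\noindent\emph{Step 3: approximation by a polynomial.}
For $S\subseteq\{0,\dots,n\}$, let $H_S=\prod_{l\in S}\Delta_l\prod_{l\notin S}\E_l\,H$, so that $H=\sum_SH_S$. Decompose $G(\bm\zeta)=\sum_SG_S$ in the same way. Then $H_S=\E[G_S\mid\bm\xi]$.

By John's theorem, there is a Euclidean norm on $Y$ with $|y|\le\|y\|\le\sqrt k\,|y|$. With respect to it, both decompositions are orthogonal. Lemma \ref{Lemma.Corr}, applied once for each row in $S$, gives $\E|H_S|^2\le\rho^{2|S|}\E|G_S|^2$.

Let $D=25d$ and $P=\sum_{|S|\le D}H_S$. Since $k<(n+1)^{6d}\le n^{8d}$,
\[\|H-P\|_{L_2(Y)}\le\sqrt k\,\rho^D\le n^{4d}n^{-5d}\le\frac1n.\]
In particular, $\|P\|_{L_2(Y)}\le2$. As $P$ is symmetric in the rows, \eqref{Eq.Influence} gives
\begin{equation}\label{Eq.Lower}
\E\|\Delta_lP\|\ge\frac{2\eps}3-\frac5n\ge\frac\eps2\quad\text{for all }l.
\end{equation}

\smallskip\noindent\emph{Step 4: the influences have small signed sums.}
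The use of a Euclidean norm together with a polynomial inequality is modelled on Pisier's estimate of the Rademacher projection \cite{Pi1}; see also \cite{EI}. Fix $J\subseteq\{0,\dots,n\}$. The map
\[t\mapsto\prod_{l\in J}\big(t\,\mathrm{Id}+(1-t)\E_l\big)P=\sum_{|S|\le D}t^{|S\cap J|}H_S\]
is an $L_2(Y)$-valued polynomial of degree at most $D$. Its norm is at most $2$ on $[0,1]$, and its derivative at $1$ is $\sum_{l\in J}\Delta_lP$. Markov's inequality for polynomials on $[0,1]$, applied after composing with a norming functional, bounds the norm of this derivative by $4D^2$. Therefore, for every choice of signs,
\[\E\Big\|\sum_{l=0}^n\pm\Delta_lP\Big\|\le8D^2=\frac{K\eps}2.\]
Average over the signs and compare with \eqref{Eq.Lower}. There must be a value of $\bm\xi$ at which the vectors $y_l=(\Delta_lP)(\bm\xi)$ are not all zero and satisfy
\[\E\Big\|\sum_lr_ly_l\Big\|\le\frac K{n+1}\sum_l\|y_l\|.\]
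Rescaling them finishes the proof.
\end{proof}

\section{Targets which do not contain large cubes}

We use the following theorem of Alon and Milman \cite{AM}. If $x_1,\dots,x_N$ are unit vectors and $M=\E\|\sum_jr_jx_j\|$, then some $\lfloor\sqrt N/(2^7M)\rfloor$ of them are $16M$-equivalent to the standard basis of $\ell_\infty$ of that dimension.

\begin{proof}[Proof of Theorem \ref{Thm.Main}]
Suppose that $\omega_F(\frac1d)\le\frac12-\eps$, and let $K$ and $n$ be as in Lemma \ref{Lemma.Key}. We have $\log(32K)\le21\log(d/\eps)$ and $n\ge\frac12m^{(A/6)\log(d/\eps)}$. So, for a large enough absolute constant $A$,
\[n\ge K^{10}\quad\text{and}\quad n^{1/4}\ge m^{7\log(32K)}.\]
Let $y_0,\dots,y_n$ be given by Lemma \ref{Lemma.Key}. Each has norm at most $K$, so at least $n/(2K)$ of them have norm at least $\frac12$. Normalize these. By the contraction principle, their Rademacher average is at most $2K$.

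Call a finite family \emph{$C$-good} if its members have norm at least $1$ and all its signed sums have norm at most $C$. The Alon--Milman theorem provides a $32K$-good family of size at least
\[\Big\lfloor\frac{\sqrt{n/(2K)}}{2^8K}\Big\rfloor\ge n^{1/4}.\]

We finish with James's blocking argument \cite{Ja}. Split a $C^2$-good family of size $u^2$ into $u$ groups of size $u$. Either some group is $C$-good, or each group has a signed sum of norm greater than $C$. In the second case these sums, divided by $C$, form a $C$-good family of size $u$.

Let $j$ be least with $(32K)^{2^{-j}}\le\frac43$. Then $2^j\le7\log(32K)$, so $j$ iterations produce a $\frac43$-good family $x_1,\dots,x_m$. If $a_i=\max_l|a_l|=1$, then
\[\frac43\ge\Big\|\sum_la_lx_l\Big\|\ge2\|x_i\|-\Big\|x_i-\sum_{l\ne i}a_lx_l\Big\|\ge\frac23.\]
Thus the $x_l$ span a $2$-isomorphic copy of $\ell_\infty^m$, a contradiction.
\end{proof}

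\begin{proof}[Proof of Corollary \ref{Cor.Main}]
For (1), choose $d$ with $\sup_k\omega_{F_k}(\frac1d)\le\frac14$ and take $\delta=1/(Ad\log(4d))$.

For (2), fix an integer $m>(2\sup_kC_q(Y_k))^q$. No $Y_k$ contains a $2$-isomorphic copy of $\ell_\infty^m$. Put $s=2A\log m$ and $d=\lceil\log k/(s\log\log k)\rceil$. For each fixed $\eps$, Theorem \ref{Thm.Main} applies once $k$ is large.

One direction of the last assertion follows from (2). The other follows from \cite{MP} and \eqref{Eq.Radial}, by normalizing linear isomorphisms.
\end{proof}

\section{Optimality of the threshold}

In this section we prove Theorem \ref{Thm.Sharp}. The map will have two parts. One handles vectors with many large coordinates and varies slowly. The other handles the remaining vectors, and passes through a power of the metric of a small cube. The main difficulty is to fit both parts into exactly $k$ dimensions without cancellation.

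For a finite pointed metric space $M$, let $\mathcal F(M)$ be the dual of the space of Lipschitz functions vanishing at the base point, and let $\delta_y\in\mathcal F(M)$ be evaluation at $y$. The use of $\mathcal F(M,\rho^\alpha)$ to lift a space goes back to Kalton \cite{Ka}. The next lemma is \cite[Proposition 2.1]{Univ}. Since it is very recent, we include a proof.

\begin{lemma}\label{Lemma.Free}
Let $0<\alpha<1$ and $q>2/(1-\alpha)$. Then $C_q(\mathcal F(M,\rho^\alpha))$ is bounded in terms of $\alpha$ and $q$ only, over all finite pointed metric spaces $(M,\rho)$.
\end{lemma}

\begin{proof}
We work with functions modulo constants. Let $\mu_1,\dots,\mu_n$ be normed by functions $f_j$ with $|f_j(x)-f_j(y)|\le\rho(x,y)^\alpha$. For $s\in\Z$, the function
\[f_{j,s}(x)=\min_y\big(f_j(y)+2^{s(\alpha-1)}\rho(x,y)\big)\]
is $2^{s(\alpha-1)}$-Lipschitz for $\rho$, and $0\le f_j-f_{j,s}\le2^{s\alpha}$. Hence $u_{j,s}=2^{-s\alpha-1}(f_{j,s}-f_{j,s+1})$ is bounded by $1$ and is $2^{-s}$-Lipschitz, and $f_j=\sum_s2^{s\alpha+1}u_{j,s}$. Put
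\[g=\sum_{s\in\Z}2^{s\alpha+1}\operatorname{Im}\prod_{j=1}^n\Big(1+\frac{\mathrm i\,r_ju_{j,s}}{\sqrt n}\Big).\]
Each product is bounded by $\sqrt e$ and is $\sqrt{en}\,2^{-s}$-Lipschitz. Summing over $s$ gives $|g(x)-g(y)|\le C_\alpha n^{\alpha/2}\rho(x,y)^\alpha$. Since $\E[r_jg]=f_j/\sqrt n$,
\[\sum_j\|\mu_j\|=\sqrt n\,\E\Big\langle g,\sum_jr_j\mu_j\Big\rangle\le C_\alpha n^{(1+\alpha)/2}\,\E\Big\|\sum_jr_j\mu_j\Big\|.\]
Applying this to the $l$ largest vectors shows that the $l$th largest norm is at most $C_\alpha l^{-(1-\alpha)/2}\E\|\sum_jr_j\mu_j\|$. Now sum the $q$th powers.
\end{proof}

For the rest of the section, fix $q>2$ and $\alpha\in(0,1)$ with $q>2/(1-\alpha)$. Let $k$ be large, and set
\begin{gather*}
n=\lfloor(\log k)^{1/10}\rfloor,\qquad p=n^2,\qquad m=\lceil2^{-p}k\rceil,\\
\gamma=\frac{\log n}{32\log k},\qquad L=\lceil16\log k\rceil,\qquad R=400\,m\lceil\log k\rceil.
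\end{gather*}
For $x\in S_{\ell_\infty^k}$, let $I(x)=\{i\mid|x_i|\ge\frac12\}$. Call $x$ \emph{sparse} if $|I(x)|\le m$. For $u\in\R^k$, let $\gap(u)$ be the difference between its two largest coordinates.

The next lemma uses the exponential shifts of \cite{MPX}, in the spirit of Matou\v sek's embeddings into $\ell_\infty^n$ \cite{Ma}.

\begin{lemma}\label{Lemma.Shifts}
There are vectors $g^{a,j}\in[0,\frac14]^k$, for $a\le R$ and $j\le n$, such that for each sparse $x$, at least $9R/10$ of the indices $a$ satisfy $\max_j\gap(|x|+g^{a,j})\ge\gamma$.
\end{lemma}

\begin{proof}
Let $g$ have independent exponential coordinates of rate $\lambda=8\log k$, and fix $u\in\R^k$. For all real $b$, we have $\PP(g_i\ge b+2\gamma)\ge e^{-2\gamma\lambda}\PP(g_i\ge b)$. Condition on the other coordinates and sum over the position $i$ of the maximum. This gives
\[\PP(\gap(u+g)\ge2\gamma)\ge e^{-2\gamma\lambda}=n^{-1/2}.\]
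Truncating the coordinates of $g$ at $\frac14$ changes $g$ with probability at most $1/k$. Let the $g^{a,j}$ be independent truncated copies of $g$.

For each $a$, the probability that $\max_j\gap(u+g^{a,j})<2\gamma$ is at most $e^{-\sqrt n/2}\le\frac1{100}$. By Hoeffding's inequality, this happens for more than $R/10$ indices $a$ with probability at most $e^{-R/100}\le k^{-4m}$. There are at most $k^{3m}$ vectors in $\{0,\frac1k,\dots,1\}^k$ with at most $m$ nonzero coordinates. So one choice of the $g^{a,j}$ works for all of them.

Given a sparse $x$, let $u_i=\lfloor k|x_i|\rfloor/k$ on $I(x)$ and $u_i=0$ elsewhere. For $g\in[0,\frac14]^k$, the maximum of $u+g$ is at least $1$, while $|x_i|+g_i<\frac34$ off $I(x)$. So $\gap(u+g)\ge2\gamma$ implies $\gap(|x|+g)\ge\min\{2\gamma-\frac1k,\frac14\}\ge\gamma$.
\end{proof}

Let $U=L_1(\{1,\dots,R\}\times\{1,\dots,L\};\ell_\infty^n)$, taken with respect to the uniform probability. We now encode vectors in $U$ so that the signs of some large coordinates can be recovered robustly.

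\begin{lemma}\label{Lemma.Code}
There are maps $\Theta\colon S_{\ell_\infty^k}\to U$ and $\Gamma\colon U\to B_{\ell_1^k}$ such that:
\begin{enumerate}
\item every entry of $\Theta$ takes values in $[-1,1]$ and changes by at most $2t/\gamma$ when $x$ moves by $t\le1$;
\item $\Gamma$ is $64n$-Lipschitz;
\item if $x$ is sparse and $\|z-\Theta(x)\|_U\le\frac1{160}$, then $\sum_{i\in I(x)}\sign(x_i)\Gamma(z)_i\ge\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hoeffding's inequality, a random choice gives $c_1,\dots,c_k\in\{-1,1\}^L$ such that any two of the $2k$ words $\pm c_i$ differ in at least $L/4$ places. We give $\R^L$ the normalized $L_1$ norm. We view $z\in U$ as a family of vectors $z_{a,j}\in\R^L$, and note that
\[\frac1R\sum_a\max_j\|z_{a,j}\|\le\|z\|_U.\]
Define
\[\Theta(x)_{a,j}=\min\Big\{1,\frac{\gap(|x|+g^{a,j})}\gamma\Big\}\sign(x_i)\,c_i,\]
where $i$ is a position of the maximum of $|x|+g^{a,j}$. Note that $|x_i|\ge\frac34$.

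Suppose that $\|x-x'\|_\infty\le t\le1$. If the maximum is at the same position for $x$ and $x'$, then the signs agree and the gaps differ by at most $2t$. Otherwise, the two gaps sum to at most $2t$. This proves (1).

Let $h(t)=\min\{1,(2-16t)_+\}$, and define $\kappa\colon\R^L\to\ell_1^k$ by
\[\kappa(z)=\sum_{i=1}^k\big(h(\|z-c_i\|)-h(\|z+c_i\|)\big)e_i.\]
The words are $\frac12$-separated, so at most one of the $2k$ terms is nonzero at any point. Thus $\kappa$ is $32$-Lipschitz. Let $\Pi$ be the radial retraction onto $B_{\ell_1^k}$, which is $2$-Lipschitz, and put
\[\Gamma(z)=\frac1R\sum_{a=1}^R\Pi\Big(\sum_{j=1}^n\kappa(z_{a,j})\Big).\]
This gives (2).

The segment from $0$ to a word is at distance at least $\frac14$ from every other word. So, if $\|z_{a,j}-\Theta(x)_{a,j}\|\le\frac1{16}$, then $\kappa(z_{a,j})=b\sign(x_i)e_i$ for some $i\in I(x)$ and $b\ge0$. Moreover, $b=1$ if the corresponding gap is at least $\gamma$.

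Under the hypotheses of (3), all but $R/10$ indices $a$ satisfy $\max_j\|z_{a,j}-\Theta(x)_{a,j}\|\le\frac1{16}$. By Lemma \ref{Lemma.Shifts}, for at least $4R/5$ indices $a$ the $a$th summand of $\Gamma(z)$ is therefore a unit vector supported in $I(x)$ with the signs of $x$. The sum in (3) is then at least $\frac45-\frac15$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Sharp}]
\emph{Step 1: the space.}
Let $M=\{-1,-1+\frac1n,\dots,1\}^n$, with metric $\|y-y'\|_\infty^\alpha$ and base point $0$. Testing on $y\mapsto\sign(b_y)/(2n)$ gives the lower bound in
\[\frac1{2n}\sum_{y\ne0}|b_y|\le\Big\|\sum_{y\ne0}b_y\delta_y\Big\|_{\mathcal F(M)}\le\sum_{y\ne0}|b_y|.\]
Thus $Z=L_1(\{1,\dots,R\}\times\{1,\dots,L\};\mathcal F(M))$ is $2n$-isomorphic to $\ell_1^N$, where $N\le RL(2n+1)^n=o(k)$.

Since also $m=o(k)$, there is an $N$-dimensional subspace $E\subseteq\ell_2^k$ such that
\begin{equation}\label{Eq.Spread}
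\|e\,1_T\|_2\le\tfrac1{20}\|e\|_2\quad\text{for all }e\in E\text{ and }|T|\le m.
\end{equation}
Indeed, take the range of a $k\times N$ standard Gaussian matrix. By \cite[Theorem II.13]{DS}, its least singular value is at least $\sqrt k/2$, and a given $m\times N$ submatrix has norm at most $\sqrt k/40$, each with probability at least $1-e^{-ck}$ for an absolute $c>0$. There are only $e^{o(k)}$ such submatrices.

Let $P$ and $Q$ be the orthogonal projections onto $E$ and $E^\perp$. Define
\[Y_k=E^\perp\oplus_1Z.\]
This space has dimension $k$. By Minkowski's inequality, $\ell_1$-sums preserve upper bounds on $C_q$. So $\sup_kC_q(Y_k)<\infty$ by Lemma \ref{Lemma.Free}.

Identify $E$ with $\ell_2^N$, and compose the homogeneous extension of $M_{2,1}$ with an isomorphism $\ell_1^N\to Z$. This gives a positively homogeneous $O(n)$-Lipschitz homeomorphism $J\colon E\to Z$ with $\|Je\|\ge\|e\|_2$.

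\smallskip\noindent\emph{Step 2: the sparse part.}
Given $y\in[-1,1]^n$, round its coordinates independently to adjacent grid values, so that the resulting $\tilde y\in M$ has mean $y$. The map $\sigma(y)=\E\delta_{\tilde y}$ is continuous, $\|\sigma(y)\|\le1$, and
\[\|\sigma(y)-\sigma(y')\|\le(\|y-y'\|_\infty+2/n)^\alpha.\]
The linear map $\mathcal F(M)\to\ell_\infty^n$ given by $\delta_y\mapsto y$ has norm at most $2$ and sends $\sigma(y)$ to $y$. Applied pointwise, it induces $\beta\colon Z\to U$ with $\|\beta\|\le2$.

Let $S(x)\in Z$ be obtained by applying $\sigma$ pointwise to $\Theta(x)$. Then $S$ is continuous and, for $t\le1$,
\begin{equation}\label{Eq.S}
\|S(x)\|\le1,\qquad\beta S(x)=\Theta(x),\qquad\omega_S(t)\le(2t/\gamma+2/n)^\alpha.
\end{equation}

\smallskip\noindent\emph{Step 3: the dense part.}
For $x\in S_{\ell_\infty^k}$, let
\[w(x)=M_{p,2}\Big(\frac x{\|x\|_p}\Big),\quad\nu(x)=k^{-1/p}\|x\|_p,\quad\chi(x)=\min\{4,(32\nu(x)-4)_+\}.\]
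The map $w\colon S_{\ell_\infty^k}\to S_{\ell_2^k}$ is a homeomorphism and preserves the signs of the coordinates. The function $\nu$ is $1$-Lipschitz, and $\chi$ vanishes when $\nu\le\frac18$. By \eqref{Eq.Radial}, the map $v=\chi w$ is $O(p)$-Lipschitz. If $\chi(x)<4$, then $\nu(x)<\frac14$, so $|I(x)|2^{-p}\le4^{-p}k$ and $x$ is sparse.

\smallskip\noindent\emph{Step 4: the map does not vanish.}
Put $\Gamma'=M_{1,2}\circ\Gamma\colon U\to B_{\ell_2^k}$. Writing $v=v(x)$, define $\Phi\colon S_{\ell_\infty^k}\to Y_k$ by
\[\Phi(x)=\Big(Q\big(v+\Gamma'(-\beta JPv)\big),\ JPv+S(x)\Big).\]
We claim that $\|\Phi(x)\|\ge\frac1{320}$. If $\chi(x)=4$, then
\begin{equation}\label{Eq.Dense}
\|\Phi(x)\|\ge\|Qv\|_2-1+\|Pv\|_2-1\ge2.
\end{equation}
Otherwise $x$ is sparse, and we may assume that $\|JPv+S(x)\|<\frac1{320}$. By \eqref{Eq.S}, the point $z=-\beta JPv$ is then within $\frac1{160}$ of $\Theta(x)$.

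Let $T$ be the set of $i\in I(x)$ for which $\Gamma(z)_i$ has the sign of $x_i$. Lemma \ref{Lemma.Code} gives $\|\Gamma'(z)1_T\|_2\ge\frac12$. Since $v_ix_i\ge0$ for all $i$, the vector $y=v+\Gamma'(z)$ also satisfies $\|y1_T\|_2\ge\frac12$. As $\|y\|_2\le5$, \eqref{Eq.Spread} gives
\[\|Qy\|_2\ge\|y1_T\|_2-\|(Py)1_T\|_2\ge\tfrac12-\tfrac14.\]
This proves the claim. Let $F_k=\Phi/\|\Phi\|$.

\smallskip\noindent\emph{Step 5: degree and modulus.}
The argument of Step 4 remains valid when $\chi$ is replaced by $(1-u)\chi+4u$, for $0\le u\le1$. Once $u=1$, the estimate \eqref{Eq.Dense} allows us to shrink $\Gamma'$ and $S$ linearly to zero. So $F_k$ is homotopic to the normalization of $x\mapsto(Qw(x),JPw(x))$, which is a homeomorphism onto $S_{Y_k}$. Hence $\deg F_k=\pm1$.

The maps $v$, $JPv$ and $\Gamma(-\beta JPv)$ have Lipschitz constants $O(n^2)$, $O(n^3)$ and $O(n^4)$, respectively. By \eqref{Eq.Radial} and \eqref{Eq.S}, for $t\le1$,
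\[\omega_{F_k}(t)\le640\,(2t/\gamma+2/n)^\alpha+O\big(n^3t+n^2\sqrt t\big).\]
For $t=s\log\log k/\log k$, we have $2t/\gamma\to640s$ and $n^4t\to0$. The theorem follows.
\end{proof}

\section{Lipschitz maps}

The next inequality is an analogue of the Gaussian inequality of Maurey and Pisier \cite{Pi2}, with maxima taking the place of rotations. See \cite{IVV} for a related use of finite cotype on the discrete cube.

\begin{lemma}\label{Lemma.Gumbel}
Let $\xi,\xi'\in\R^k$ be independent, with independent coordinates having distribution function $\exp(-e^{-t})$. If $Y$ is finite dimensional and $G\colon\ell_\infty^k\to Y$ is $\Lambda$-Lipschitz, then
\[\E\|G(\xi)-G(\xi')\|\le12\,q\,C_q(Y)\Lambda.\]
\end{lemma}

\begin{proof}
After a convolution, we may assume that $G$ is smooth. For $0<\theta<1$, let
\[\xi_\theta=\max\{\xi+\log(1-\theta),\ \xi'+\log\theta\},\]
and let $I_\theta$ be the set of coordinates where the second term is larger. This is a path from $\xi$ to $\xi'$, with velocity $(1_{I_\theta}-\theta\mathbf1)/(\theta(1-\theta))$.

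The variables $e^{-\xi_i}$ and $e^{-\xi_i'}$ are exponential. The minimum of two independent exponential variables is independent of which one attains it. Hence $I_\theta$ is independent of $\xi_\theta$, and contains each index independently with probability $\theta$.

Let $T\colon\ell_\infty^k\to Y$ be linear with $\|T\|\le\Lambda$, and let $\theta\le\frac12$. There are $u=\lfloor1/\theta\rfloor\ge1/(2\theta)$ disjoint random sets $I^1,\dots,I^u$, each with the law of $I_\theta$. All signed sums of the vectors $T1_{I^j}$ have norm at most $\Lambda$, so the average of their norms is at most $u^{-1/q}C_q(Y)\Lambda$. Therefore
\[\E\|T(1_{I_\theta}-\theta\mathbf1)\|\le3\,\theta^{1/q}C_q(Y)\Lambda.\]
For $\theta>\frac12$, passing to the complement gives the same bound with $1-\theta$ in place of $\theta$. Apply this conditionally on $\xi_\theta$, with $T$ the derivative of $G$ at $\xi_\theta$, and integrate:
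\[\E\|G(\xi)-G(\xi')\|\le6\,C_q(Y)\Lambda\int_0^{1/2}\frac{\theta^{1/q}}{\theta(1-\theta)}\,d\theta\le12\,q\,C_q(Y)\Lambda.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Lip}]
Let $V(x)=\tau(4x/\log k-\mathbf1)$, and apply Lemma \ref{Lemma.Center} to $V(\xi)$, with $\xi$ as above. Each coordinate of $V(\xi)$ takes each of the values $\pm1$ with probability at least $\frac12k^{-1/2}$. So $\PP(V(\xi)\notin O)\le\frac12$ by \eqref{Eq.Outer}. The map $G=\phi\circ V$ has $\E G(\xi)=0$ and $\Lip(G)\le12\Lip(F)/\log k$. Thus
\[\frac12\le\E\|G(\xi)\|\le\E\|G(\xi)-G(\xi')\|\le144\,q\,C_q(Y)\frac{\Lip(F)}{\log k}.\]
For the last assertion, recall that $C_q(\ell_q)\le\sqrt2$. With $p=\log k$, the homeomorphism $x\mapsto M_{p,q}(x/\|x\|_p)$ has Lipschitz constant at most $4e\log k/q$.
\end{proof}

\section{Euclidean and $L_1$ targets}

We follow the product chain method of \cite{CCW}. To get the exact modulus, we replace the lazy chain used there by a bipartite coupling.

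\begin{lemma}\label{Lemma.Classical}
Let $0<\theta<1$ and $t>0$, and put
\[h=\lceil1/t\rceil,\qquad\rho=\frac{2\sqrt\theta}{1+\theta},\qquad\eta=\exp(-k\theta^h/2).\]
Let $F\colon S_{\ell_\infty^k}\to S_Y$ have nonzero degree. If $Y=\ell_2^k$, then $\omega_F(t)^2\ge2(1-\rho)-6\eta$. If $Y\subseteq L_1$, then $\omega_F(t)\ge1-\rho-3\eta$.
\end{lemma}

\begin{proof}
Choose a random edge of $\Z$, giving each of $\{j-1,j\}$ and $\{1-j,-j\}$ probability $\frac12(1-\theta)\theta^{j-1}$, for $j\ge1$. Let $\zeta$ be its even endpoint and $\xi$ its odd endpoint.

Let $\mu_j$ be the probability that $j$ is an endpoint. An edge $\{j,j'\}$ not containing $0$ has probability $\frac\rho2\sqrt{\mu_j\mu_{j'}}$. Each vertex lies on two edges, so the Cauchy--Schwarz inequality gives
\[|\E\,u(\zeta)w(\xi)|\le\rho\|u(\zeta)\|_2\|w(\xi)\|_2\quad\text{whenever }u(0)=0.\]
Thus Lemma \ref{Lemma.Corr} applies.

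Pass to vectors of $k$ independent copies, and put $V=\tau(t\zeta)$ and $V'=\tau(t\xi)$. Then $\|V-V'\|_\infty\le t$. Apply Lemma \ref{Lemma.Center} to $V$. For each $i$, we have $V_i=V_i'=v_i$ with probability at least $\theta^h/2$. So both vectors lie in $O$ with probability at least $1-\eta$.

If $Y=\ell_2^k$, Lemma \ref{Lemma.Corr} bounds $2\E\langle\phi(V),\phi(V')\rangle$ by $\rho(\E\|\phi(V)\|^2+\E\|\phi(V')\|^2)$. Hence
\[\omega_F(t)^2+4\eta\ge\E\|\phi(V)-\phi(V')\|^2\ge2(1-\rho)(1-\eta).\]

Now let $Y\subseteq L_1$. Consider events depending on $V$ and on $V'$, with probabilities $a$ and $b$, respectively. Their covariance is at most
\[\rho\sqrt{a(1-a)b(1-b)}\le\frac\rho2\big(a(1-b)+b(1-a)\big).\]
So their symmetric difference has at least $1-\rho$ times the probability it would have if they were independent. Let $V''$ be a copy of $V$ independent of $V'$. Integrating over level sets, and then over the measure space of $L_1$, gives
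\[\omega_F(t)+2\eta\ge\E\|\phi(V)-\phi(V')\|\ge(1-\rho)\,\E\|\phi(V'')-\phi(V')\|.\]
Since $\E\phi(V'')=0$, the last expectation is at least $\E\|\phi(V')\|\ge1-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Classical}]
For (2), take $t=1/d$ and $\theta=1/15$ in Lemma \ref{Lemma.Classical}. Then $\rho=\sqrt{15}/8<0.485$ and $3\eta\le3e^{-11/2}<0.013$.

For (1), take $t=s/\log k$ and $\theta=e^{-s'}$ with $0<s'<s$. Then $\rho=\sech(s'/2)$ and $\eta\to0$. Letting $s'\to s$ gives the lower bound.

For the upper bound we use a coordinatewise homeomorphism, as in \cite{CCW}. Let $\lambda=\frac12\log k+\log\log k$, $u(x)=(\sinh\lambda x_i)_i$ and $F(x)=u(x)/\|u(x)\|_2$. Since $u$ maps $S_{\ell_\infty^k}$ homeomorphically onto the boundary of a cube, $F$ is a homeomorphism. The identity
\[\sinh^2a+\sinh^2b-2\cosh(a-b)\sinh a\sinh b=\sinh^2(a-b)\]
shows that, for $\|x-y\|_\infty\le t$,
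\[2\langle u(x),u(y)\rangle\ge\sech(\lambda t)\big(\|u(x)\|_2^2+\|u(y)\|_2^2\big)-k\sinh(\lambda t).\]
As $\|u(x)\|_2$ and $\|u(y)\|_2$ are at least $\sinh\lambda$,
\[\langle F(x),F(y)\rangle\ge\sech(\lambda t)-\frac{k\sinh(\lambda t)}{2\sinh^2\lambda}.\]
For $t=s/\log k$, the right-hand side tends to $\sech(s/2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} N. Alon and V. D. Milman, \emph{Embedding of $\ell_\infty^k$ in finite dimensional Banach spaces}, Israel J. Math. \textbf{45} (1983), 265--280.

\bibitem{B1} B. M. Braga, C. Gartland, G. Lancien, P. Motakis, E. Perneck\'a and Th. Schlumprecht, \emph{On the uniform continuity of homeomorphisms between the spheres of $\ell_\infty^k$ and $\ell_1^k$}, arXiv preprint, December 2025.

\bibitem{B2} B. M. Braga, C. Gartland, G. Lancien, P. Motakis, E. Perneck\'a and Th. Schlumprecht, \emph{Expanders prevent Property (H)}, arXiv:2609.22416.

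\bibitem{CCW} L. Cheng, Q. Cheng and Y. Wang, \emph{On Property (H) of $c_0$ and Lipschitz problems of Gromov and Johnson}, arXiv:2609.15817.

\bibitem{Univ} \emph{A coarsely and uniformly universal Banach space with finite cotype}, arXiv:2612.09743.

\bibitem{DS} K. R. Davidson and S. J. Szarek, \emph{Local operator theory, random matrices and Banach spaces}, Handbook of the Geometry of Banach Spaces I, North-Holland, 2001, 317--366.

\bibitem{EI} A. Eskenazis and P. Ivanisvili, \emph{Polynomial inequalities on the Hamming cube}, Probab. Theory Related Fields \textbf{178} (2020), 235--287.

\bibitem{IVV} P. Ivanisvili, R. van Handel and A. Volberg, \emph{Rademacher type and Enflo type coincide}, Ann. of Math. \textbf{192} (2020), 665--678.

\bibitem{Ja} R. C. James, \emph{Uniformly non-square Banach spaces}, Ann. of Math. \textbf{80} (1964), 542--550.

\bibitem{Ka} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. \textbf{55} (2004), 171--217.

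\bibitem{KY} G. Kasparov and G. Yu, \emph{The Novikov conjecture and geometry of Banach spaces}, Geom. Topol. \textbf{16} (2012), 1859--1880.

\bibitem{La} V. Lafforgue, \emph{Propri\'et\'e (T) renforc\'ee banachique et transformation de Fourier rapide}, J. Topol. Anal. \textbf{1} (2009), 191--206.

\bibitem{Ma} J. Matou\v sek, \emph{On the distortion required for embedding finite metric spaces into normed spaces}, Israel J. Math. \textbf{93} (1996), 333--344.

\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

\bibitem{MPX} G. L. Miller, R. Peng and S. C. Xu, \emph{Parallel graph decompositions using random shifts}, Proc. SPAA 2013, 196--203.

\bibitem{OS} E. Odell and Th. Schlumprecht, \emph{The distortion problem}, Acta Math. \textbf{173} (1994), 259--281.

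\bibitem{Pi1} G. Pisier, \emph{Sur les espaces de Banach $K$-convexes}, S\'eminaire d'Analyse Fonctionnelle 1979--1980, \'Ecole Polytechnique, Exp. 11.

\bibitem{Pi2} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. \textbf{1206}, Springer, 1986, 167--241.

\bibitem{Wi} H. S. Witsenhausen, \emph{On sequences of pairs of dependent random variables}, SIAM J. Appl. Math. \textbf{28} (1975), 100--113.

\end{thebibliography}

\end{document}
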